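\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\title[Fisher--Hartwig asymptotics for measures]{Fisher--Hartwig asymptotics for arbitrary measures in the circular beta ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Fisher--Hartwig formula for the circular $\beta$-ensemble, at every $\beta>0$, in which the finite set of singularities is replaced by a finite complex measure. The only hypothesis is that each atom has real part greater than $-1/2$. The atoms may be dense, and the measure may have a singular continuous part. We also prove two-sided bounds, valid for any number of particles, whose constants do not depend on the number of singularities. As a consequence we obtain the asymptotics of the Laplace transform, with its constant, and a central limit theorem, for the linear statistic of every real function of bounded variation. For $p>1$, finite $p$-variation does not suffice for the uniform bounds when $\beta$ is large.
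\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

This paper concerns exponential moments of linear statistics of the circular $\beta$-ensemble. The ensemble consists of $n$ random points $\xi_1,\dots,\xi_n$ on the unit circle $\T$, with joint density proportional to
\begin{equation}\label{cbe}
\prod_{1\le j<l\le n}|\xi_j-\xi_l|^\beta,\qquad \beta>0.
\end{equation}
Write $S_n(f)=\sum_j f(\xi_j)$. Given a finite complex Borel measure $\mu$ on $\T$, we study
\begin{equation}\label{Dn}
D_n(\mu):=\E\, e^{S_n(f_\mu)},\qquad f_\mu(\xi):=2\real\int_\T\log(1-z\bar\xi)\,d\mu(z),
\end{equation}
where $\log$ is the principal branch. When $\beta=2$, $D_n(\mu)$ is the Toeplitz determinant with symbol $e^{f_\mu}$. An atom $c\delta_x$ of $\mu$ produces a Fisher--Hartwig singularity of the symbol: a factor $|\xi-x|^{2\real c}$ and a jump determined by $\imag c$. Every real function $f$ of bounded variation and mean zero equals $f_\mu$ almost everywhere, with $\mu=df/(2\pi i)$.

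We compare $\log D_n(\mu)$ with the truncated Szeg\H{o} sum
\begin{equation}\label{sigma}
\sigma_n(f):=\frac2\beta\sum_{k=1}^n k|\hat f(k)|^2,\qquad
\sigma_n(\mu):=\sigma_n(f_\mu)=\frac2\beta\sum_{k=1}^n\frac1k\Big|\int z^k\,d\mu\Big|^2 .
\end{equation}
Put $\|\mu\|=|\mu|(\T)$. For $M\ge1$ and $0<\delta\le1/4$, let $\M(M,\delta)$ be the set of measures with $\|\mu\|\le M$ such that the negative part of $\real\mu$ satisfies
\[
(\real\mu)^-(I)\le \tfrac12-\delta\qquad\text{for every arc $I$ of length at most $\delta$.}
\]
Our first result is proved in Section \ref{s:uniform}.

\begin{theorem}[uniform estimate]\label{t:uniform}
Fix $\beta>0$, $M\ge1$ and $0<\delta\le1/4$. There is $C=C(\beta,M,\delta)$ such that, for all $\mu\in\M(M,\delta)$ and all $n\ge1$,
\begin{equation}\label{uniform}
|\log D_n(\mu)-\sigma_n(\mu)|\le C\|\mu\|^2 .
\end{equation}
\end{theorem}

For a fixed measure the difference in \eqref{uniform} converges, and the limit depends only on the masses of the atoms. For $\real c>-1/2$ and $k\ge0$, set
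\begin{equation}\label{Psi}
\Psi_k(c):=\frac{\Gamma(1+\frac{\beta k}2)\,\Gamma(1+\frac{\beta k}2+c+\bar c)}{|\Gamma(1+\frac{\beta k}2+c)|^2},\qquad
\mathcal E_\beta(c):=\Psi_0(c)\prod_{k=1}^\infty\Psi_k(c)\,e^{-2|c|^2/(\beta k)} .
\end{equation}
The main result, proved in Section \ref{s:formula}, is the following.

\begin{theorem}[asymptotic formula]\label{t:main}
Let $\beta>0$, and let $\mu$ be a finite complex measure on $\T$ with $\real\mu\{x\}>-1/2$ for every $x\in\T$. Then
\begin{equation}\label{main}
\lim_{n\to\infty}D_n(\mu)\,e^{-\sigma_n(\mu)}=\prod_{x\in\T}\mathcal E_\beta(\mu\{x\}).
\end{equation}
Only the atoms of $\mu$ contribute to the product, which converges absolutely.
\end{theorem}

\begin{remark}
The threshold $-1/2$ is sharp, since $D_n(c\delta_x)=\infty$ when $\real c\le-1/2$. If $\mu$ has no atoms, then $D_n(\mu)\sim e^{\sigma_n(\mu)}$, whether or not $\sigma_n(\mu)$ stays bounded.
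\end{remark}

\begin{remark}
For $\mu=\sum_{j=1}^mc_j\delta_{x_j}$ with distinct $x_j$, we have
\[
e^{\sigma_n(\mu)}\sim(e^{\gamma}n)^{\frac2\beta\sum_j|c_j|^2}\prod_{j\ne l}(1-x_j\bar x_l)^{-\frac2\beta c_j\bar c_l},
\]
where $\gamma$ is Euler's constant. Also $\mathcal E_2(c)=e^{-\gamma|c|^2}|G(1+c)|^2/G(1+c+\bar c)$, with $G$ the Barnes function. Thus \eqref{main} contains the classical Fisher--Hartwig formula for positive symbols. A smooth factor in the symbol corresponds to adding a smooth density to $\mu$.
\end{remark}

We record two consequences for test functions of bounded variation. The total variation of $f$ is denoted by $\TV(f)$.

\begin{corollary}\label{c:bv}
Let $\beta>0$, and let $f:\T\to\R$ have bounded variation, mean zero, and jumps $J_x$. Then, for every $t\in\R$,
\begin{equation}\label{bv}
\lim_{n\to\infty}e^{-t^2\sigma_n(f)}\,\E\,e^{tS_n(f)}=\prod_x\mathcal E_\beta\Big(\frac{tJ_x}{2\pi i}\Big).
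\end{equation}
Moreover $|\Var S_n(f)-2\sigma_n(f)|\le C(\beta)\TV(f)^2$ for all $n$. Unless $f=0$ almost everywhere, $S_n(f)/\sqrt{2\sigma_n(f)}$ converges in law to a standard Gaussian. The last conclusion also holds for $f=f_n$ depending on $n$, provided $\TV(f_n)^2/\sigma_n(f_n)\to0$.
\end{corollary}

The points $n\arg\xi_j$, with $\arg\xi_j\in(-\pi,\pi]$, converge in law to a translation invariant point process on $\R$, the $\mathrm{Sine}_\beta$ process \cite{ks09}.

\begin{corollary}\label{c:sine}
Let $f:\R\to\R$ have compact support and $\TV(f)\le M$. Put $\hat f(t)=\frac1{2\pi}\int f(x)e^{-itx}dx$. Then
\[
\Big|\log\E\exp\Big(\sum_{x\in\mathrm{Sine}_\beta}f(x)\Big)-\hat f(0)-\frac2\beta\int_0^1t|\hat f(t)|^2dt\Big|\le C(\beta,M)\TV(f)^2 .
\]
\end{corollary}

Among the classes of finite $p$-variation, $p=1$ is the only one in which a bound like \eqref{uniform} holds for all $\beta$.

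\begin{proposition}\label{p:sharp}
Let $1<p<2$ and $\beta>2p/(p-1)$. The functions $f_n(\xi)=n^{-1/p}\real\xi^n$ have uniformly bounded $p$-variation and satisfy $\sigma_n(f_n)\to0$, but $\E\,e^{S_n(f_n)}\to\infty$.
\end{proposition}

When $\beta=2$ and there are finitely many singularities, \eqref{main} goes back to the conjecture of Fisher and Hartwig \cite{fh68}, and was proved by Widom \cite{wi73} and Basor \cite{ba78}. Claeys and Krasovsky \cite{ck15} described the merging of two singularities. Fahs \cite{fa21} proved an estimate of the form \eqref{uniform} for any fixed number of singularities with $\real c_j\ge0$. Recently Bradinoff and Duits \cite{bd26} obtained estimates for symbols with slowly decaying Fourier coefficients, which are uniform in the positions of the singularities and reach beyond the Fisher--Hartwig class. These works rely on the determinantal structure at $\beta=2$.

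For general $\beta$, the formula with finitely many singularities was conjectured by Forrester and Frankel \cite{ff04}. Assiotis and Najnudel \cite{an26} proved an upper bound of the right order for finitely many positive atoms, with a constant that depends on their number. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{cmnn26} then proved the asymptotic formula for finitely many real atoms. They also obtain a power rate of convergence, which we do not. To our knowledge, no formula or two-sided bound was available for general $\beta$ with infinitely many singularities, or with an arbitrary continuous part.

The central limit theorem for smooth test functions goes back to Johansson \cite{jo88}; see also \cite{jm15,la21}. Killip \cite{ki08} proved it for indicators of arcs, and Feng, Tian and Wei \cite{ftw19} for $f\in W^{1,p}$ with $p>1$. Corollary \ref{c:bv} contains both classes, as well as the endpoint $W^{1,1}$ and functions such as the Cantor staircase.

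To prove Theorem \ref{t:uniform}, we build the ensemble from the random recursion of Killip and Nenciu \cite{kn04}, which produces Blaschke products $B_k$. The $k$th step increases the logarithm of the exponential moment by about
\[
\frac{2}{\beta k}\iint\big\langle B_k(x)\overline{B_k(y)}\big\rangle_k\,d\mu(x)\,d\bar\mu(y),
\]
where $\langle\cdot\rangle_k$ is the expectation weighted by the preceding steps. We compare the integrand with $(x\bar y)^k$ for one pair $(x,y)$ at a time, and integrate against $\mu$ only at the end. This is why the number of singularities never appears. For $k|x-y|>1$ we sum by parts, a device used for the unweighted recursion in \cite{ki08}. For $k|x-y|\le1$ we need continuity of $B_k$ under the weighted law. We derive it from the density \eqref{cbe}, starting with a moment form of the loop equations due to Bourgade, Mody and Pain \cite{bmp22}. To identify the constant in \eqref{main}, we move the atoms into the disc, where the limit is Gaussian, and condition on the first steps of the recursion. Comparisons of this kind with the interior Gaussian field are used in \cite{cn19,ln24,cmnn26}.

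We treat only positive symbols. Complex symbols exhibit further phenomena, for which we refer to \cite{dik11}. The survey \cite{dik13} describes the history and applications of the Fisher--Hartwig formula.

\section{Review of the Killip--Nenciu model}\label{s:review}

This section fixes notation, states the two results that we take from the literature, and computes one step of the recursion. From now on $b=\beta/2$, $d\xi$ is normalized arc length, and $(t)_m=t(t+1)\cdots(t+m-1)$.

Let $\eta,a_1,a_2,\dots$ be independent, rotation invariant complex random variables, with $|\eta|=1$ and $\mathbb P(|a_k|^2>t)=(1-t)^{bk}$ for $0\le t\le1$. Then
\begin{equation}\label{moments}
\E|a_k|^{2m}=\frac{m!}{(1+bk)_m},
\end{equation}
and this remains true for $k=0$ if we put $a_0=\eta$. For $|z|\le1$ define
\begin{equation}\label{recursion}
B_1(z)=z,\qquad B_{k+1}(z)=z\,\frac{B_k(z)-\bar a_k}{1-a_kB_k(z)},\qquad\Phi_k=\prod_{j=1}^k(1-a_jB_j).
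\end{equation}
Each $B_k$ is a finite Blaschke product vanishing at $0$, and
\begin{equation}\label{linear}
\begin{pmatrix}\Phi_kB_{k+1}\\ \Phi_k\end{pmatrix}=\begin{pmatrix}z&-\bar a_kz\\-a_k&1\end{pmatrix}\begin{pmatrix}\Phi_{k-1}B_k\\ \Phi_{k-1}\end{pmatrix}.
\end{equation}
Hence $\Phi_k$ is a polynomial of degree at most $k$, and $\Phi_kB_{k+1}$ is a monic polynomial of degree $k+1$.

\begin{proposition}[Killip--Nenciu]\label{p:kn}
For every $n\ge1$,
\begin{equation}\label{kn}
(1-\eta B_n)\Phi_{n-1}=\prod_{j=1}^n(1-z\bar\xi_j),\qquad F(z):=\frac{1+\eta B_n(z)}{1-\eta B_n(z)}=\sum_{j=1}^n\pi_j\frac{\xi_j+z}{\xi_j-z}.
\end{equation}
After a uniformly random labeling, the points $\xi_j$ have the law \eqref{cbe}. The weights $\pi_j$ are independent of the points and have the Dirichlet law with parameters $(b,\dots,b)$.
\end{proposition}

\begin{proof}
By \eqref{recursion}, the Schur parameters of $\eta B_n(z)/z$ are $\gamma_{n-1}=\eta$ and $\gamma_{n-1-k}=-\eta\bar a_k$, $1\le k<n$. They are independent, and $\gamma_{n-1-k}$ has the law of $a_k$. By Geronimus' theorem \cite[Chapter 3]{si05}, they are the Verblunsky coefficients of the measure $\sum\pi_j\delta_{\xi_j}$ whose Carath\'eodory function is $F$. That such a measure has the stated law is \cite[Theorem 1 and Proposition 4.2]{kn04}. Finally, $(1-\eta B_n)\Phi_{n-1}$ has degree $n$, equals $1$ at $0$, and vanishes at the poles of $F$.
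\end{proof}

\begin{proposition}[central limit theorem; see {\cite[Theorem 2]{ftw19}} or \cite{jo88,la21}]\label{p:clt}
If $f:\T\to\R$ is real analytic with mean zero, then $S_n(f)$ converges in law to a centered Gaussian of variance $2\sigma_\infty(f)$.
\end{proposition}

Write $\mu[h]=2\real\int h\,d\mu$, and define
\[
W_k=\exp\sum_{j=1}^k\mu[\log(1-a_jB_j)],\qquad Z_k=\E W_k,\qquad Y_n=\mu[\log(1-\eta B_n)].
\]
We display the dependence on $\mu$ when needed. Taking in \eqref{kn} the logarithms that vanish at $z=0$, we get
\begin{equation}\label{split}
e^{S_n(f_\mu)}=W_{n-1}e^{Y_n}\qquad\text{almost surely.}
\end{equation}
The average of $Y_n$ over $\eta$ is zero. So, by Jensen's inequality,
\begin{equation}\label{jensen}
\E[W_{n-1}G]\le\E[e^{S_n(f_\mu)}G]\qquad\text{whenever }G=G(a_1,\dots,a_{n-1})\ge0.
\end{equation}
Averaging over $a_k$ in the same way gives $1=Z_0\le Z_{k-1}\le Z_k\le D_{k+1}$. When $Z_{k-1}$ is finite we put
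\[
\langle G\rangle_k=\E[W_{k-1}G]/Z_{k-1}.
\]

\begin{lemma}[one step]\label{l:step}
Let $\lambda,\lambda'$ be complex measures on $\T$ of norm at most $L$. Let $B:\T\to\T$ be a nonrandom continuous function, and put $\ell=\log(1-a_kB)$. If $k\ge1$ and $1+bk>2L$, then
\[
\E\exp\Big(\int\ell\,d\lambda+\overline{\int\ell\,d\lambda'}\Big)=1+\frac1{bk}\int B\,d\lambda\;\overline{\int B\,d\lambda'}+O\Big(\frac{\|\lambda\|\|\lambda'\|}{k^2}\Big),
\]
with a constant depending only on $\beta$ and $L$. If $k=0$ and $L=1/4$, the left side is $1+O(\|\lambda\|\|\lambda'\|)$.
\end{lemma}

\begin{proof}
Expand $\exp\int\log(1-aB)\,d\lambda=\sum_mc_ma^m$, so that $c_0=1$ and $c_1=-\int B\,d\lambda$. This series is majorized by that of $(1-a)^{-\|\lambda\|}$. Hence $|c_m|\le L^{-1}\|\lambda\|(L)_m/m!$ for $m\ge1$. Define $c_m'$ in the same way from $\lambda'$.

The series $\sum_m(L)_m^2/(m!\,(1+bk)_m)$ converges when $1+bk>2L$. So both expansions converge in $L^2$, and by \eqref{moments} the expectation equals $\sum_mc_m\overline{c_m'}\,m!/(1+bk)_m$. This settles the case $k=0$. Let $k_*$ be the least admissible $k\ge1$. For $m\ge2$ and $k\ge k_*$ we have $(1+bk)_m\ge C^{-1}k^2(1+bk_*)_m$, which bounds the terms with $m\ge2$.
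\end{proof}

\begin{lemma}[one atom]\label{l:atom}
If $\real c>-1/2$, then $\E|(1-a_k)^c|^2=\Psi_k(c)$ for $k\ge0$, and $Z_n(c\delta_x)=\prod_{k=1}^n\Psi_k(c)$. The function
\[
\varrho(c):=\sum_{k\ge1}\Big(\log\Psi_k(c)-\frac{|c|^2}{bk}\Big)
\]
is continuous on $\real c>-1/2$. Both $\varrho(c)$ and $\log\Psi_0(c)$ are $O(|c|^2)$ as $c\to0$.
\end{lemma}

\begin{proof}
These product formulas are well known; see \cite{bnr09}. The binomial series and \eqref{moments} give $\E|(1-a_k)^c|^2={}_2F_1(-c,-\bar c;1+bk;1)$, which is $\Psi_k(c)$ by Gauss' formula. By rotation invariance, the sequence $(a_kB_k(x))_{k\ge1}$ has the same law as $(a_k)_{k\ge1}$. The remaining assertions follow from Lemma \ref{l:step}.
\end{proof}

\section{Estimates at the microscopic scale}\label{s:micro}

In this section $\mu\in\M(M,\delta)$ and $f=f_\mu$. All constants depend only on $\beta$, $M$ and $\delta$. Our purpose is to prove the following proposition.

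\begin{proposition}\label{p:micro}
Let $q=1+\delta$. For each fixed $k$, $\E W_k^q$ is bounded uniformly on $\M(M,\delta)$. Moreover, there are $C,\kappa>0$ such that, for all $n\ge1$ and $x,y\in\T$,
\begin{gather}
Z_{n-1}\le D_n\le CZ_{n-1},\label{DZ}\\
\big\langle|Y_n|e^{Y_n}\big\rangle_n\le C,\label{UI}\\
\big\langle|B_n(x)-B_n(y)|\big\rangle_n\le C(n|x-y|)^\kappa.\label{holder}
\end{gather}
\end{proposition}

We first smooth $f$ at scale $1/n$. Fix $n$, and put $r=e^{-1/n}$ and $K(x,\xi)=(1+n|x-\xi|)^{-2}$. For $x,\xi\in\T$, both $|\xi-rx|$ and $|\xi-r^2x|$ are comparable to $n^{-1}+|x-\xi|$. Define
\[
g(\xi)=2\real\int\big(2\log(1-rx\bar\xi)-\log(1-r^2x\bar\xi)\big)\,d\mu(x).
\]
In this section a prime denotes the derivative in the angular variable. Directly from the definition,
\begin{equation}\label{gbounds}
|g'(\xi)|\le Cn\int K(x,\xi)^{1/2}d|\mu|(x),\qquad|g(\xi)-g(\zeta)|\le C\log(2+n|\xi-\zeta|).
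\end{equation}

\begin{lemma}\label{l:smooth}
We have $\int|f-g|\,d\xi\le C/n$ and $\int(e^{q(f-g)}-1)_+\,d\xi\le C/n$.
\end{lemma}

\begin{proof}
For $w\in\T\setminus\{1\}$,
\[
\log(1-w)-2\log(1-rw)+\log(1-r^2w)=\log\Big(1-\frac{(1-r)^2w}{(1-rw)^2}\Big).
\]
Use the right side when $n|1-w|$ is large, and the left side otherwise. This shows that the expression equals $-u(w)+O(K(1,w))$, where $u(w)=\log^+\big(\delta/(4n|1-w|)\big)$. Hence
\begin{equation}\label{fminusg}
f(\xi)-g(\xi)=-2\int u(x\bar\xi)\,d(\real\mu)(x)+O\Big(\int K(x,\xi)\,d|\mu|(x)\Big).
\end{equation}
The first estimate follows by integration.

Let $\nu=(\real\mu)^-$ and $\tau=\frac12-\delta$. For fixed $\xi$, the function $u(x\bar\xi)$ is supported in an arc of length at most $\delta$, on which $\nu/\tau$ has mass at most one. By Jensen's inequality,
\[
\exp\Big(2q\int u(x\bar\xi)\,d\nu(x)\Big)-1\le\frac1\tau\int\big(e^{2q\tau u(x\bar\xi)}-1\big)d\nu(x).
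\]
Since $2q\tau<1$, the integral of the right side in $\xi$ is $O(1/n)$. The last term in \eqref{fminusg} is bounded and has integral $O(1/n)$. This proves the second estimate.
\end{proof}

For $h=f$ or $h=g$, let $\E^h$ denote expectation with respect to the probability measure with density proportional to $e^{S_n(h)}$. This density depends only on the points. So under $\E^h$ the weights $\pi_j$ are still Dirichlet and independent of the points. Put
\[
s(z)=\frac1n\sum_j\frac{\xi_j+z}{\xi_j-z},\qquad N(x)=\sum_jK(x,\xi_j).
\]
The formula for the Poisson kernel gives $N(x)\le C\real s(rx)$. The next proof adapts the method of \cite{bmp22}.

\begin{lemma}\label{l:loop}
For all $x\in\T$ and all integers $p\ge1$, we have $(\E^g|s(rx)|^{4p})^{1/(4p)}\le C\sqrt p$.
\end{lemma}

\begin{proof}
Write $\xi_j=e^{i\theta_j}$, $v_j=(\xi_j+rx)/(\xi_j-rx)$, $s=s(rx)$ and $P=s^2-1$. A computation gives
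\[
v_j'=-\tfrac i2(v_j^2-1),\qquad(v_j-v_l)\cot\tfrac{\theta_j-\theta_l}2=-i(v_jv_l-1).
\]
Let $\mathsf p$ be the joint density of the points under $\E^g$. It is absolutely continuous in each angle, so $\sum_j\int\partial_{\theta_j}(v_jG\mathsf p)=0$ for smooth $G$. Written out, this is
\begin{equation}\label{loop}
\frac{ibn^2}2\,\E^g[GP]=\E^g\Big[G\sum_j\Big(v_jg'(\xi_j)-\frac{i(1-b)}2(v_j^2-1)\Big)\Big]+\E^g\sum_jv_j\partial_{\theta_j}G.
\end{equation}
We have $|v_j|\le CnK(x,\xi_j)^{1/2}$ and $|v_j^2-1|\le Cn^2K(x,\xi_j)$. By \eqref{gbounds}, the first sum on the right of \eqref{loop} has modulus at most $Cn^2A$, where $A=N(x)+\int N\,d|\mu|$. Also $\sum_j|v_j\partial_{\theta_j}P|\le Cn^2|s|N(x)$. Choosing $G=P^{p-1}\bar P^p$, we obtain
\[
\E^g|P|^{2p}\le C\,\E^g\big[|P|^{2p-1}A\big]+Cp\,\E^g\big[|P|^{2p-2}|s|N(x)\big].
\]
Let $T=1+\sup_{y\in\T}\|s(ry)\|_{4p}<\infty$, with norms taken under $\E^g$. By the inequalities of H\"older and Minkowski, $\|P\|_{2p}^2\le CT\|P\|_{2p}+CpT^2$. Thus $\|s\|_{4p}^2\le1+\|P\|_{2p}\le C\sqrt p\,T$. Taking the supremum over $x$ gives $T^2\le C\sqrt p\,T$.
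\end{proof}

Let $\rho_k$ be the $k$-point correlation function under $\E^g$, that is, $n!/(n-k)!$ times the density of $(\xi_1,\dots,\xi_k)$. We now pass from the averaged bound of Lemma \ref{l:loop} to a pointwise one. Let $q^*=q/(q-1)$.

\begin{lemma}\label{l:compare}
We have $\rho_k\le(Cn\sqrt k)^k$ for $1\le k\le n$. Moreover, for every random variable $G\ge0$,
\begin{equation}\label{compare}
\E^fG\le C(\E^gG^{q^*})^{1/q^*}.
\end{equation}
\end{lemma}

\begin{proof}
A polynomial $Q$ of degree at most $d\ge1$ satisfies $\sup_\T|Q|^\beta\le Cd\int|Q|^\beta d\xi$. Indeed, by Bernstein's inequality, $|Q|$ is at least half its maximum on an arc of length $1/d$. Now let $\deg Q\le n$, and apply this to $Q(\xi)\big(n^{-1}\sum_{j=0}^{n-1}(\xi\bar x)^j\big)^L$. We get
\[
|Q(x)|^\beta\le C_Ln\int|Q(\xi)|^\beta(1+n|x-\xi|)^{-L\beta}d\xi,\qquad x\in\T.
\]
In each variable separately, $\mathsf p$ has the form $|Q|^\beta e^g$. If $L$ is large enough in terms of the constant in \eqref{gbounds}, it follows that
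\[
\mathsf p(\dots,x,\dots)\le Cn\int K(x,\xi)\,\mathsf p(\dots,\xi,\dots)\,d\xi.
\]
Use this in the first $k$ variables and integrate out the others. By H\"older's inequality and Lemma \ref{l:loop},
\[
\rho_k(x_1,\dots,x_k)\le(Cn)^k\,\E^g\prod_{i=1}^kN(x_i)\le(Cn\sqrt k)^k.
\]

Put $h=(e^{q(f-g)}-1)_+$. Lemma \ref{l:smooth} now gives
\[
\E^ge^{qS_n(f-g)}\le\E^g\prod_j(1+h(\xi_j))\le1+\sum_{k\ge1}\frac{(Cn\sqrt k\,\|h\|_{L^1})^k}{k!}\le C.
\]
By Jensen's inequality, $\E^ge^{S_n(f-g)}\ge\exp(-Cn\|f-g\|_{L^1})\ge1/C$. Since $\E^fG$ equals $\E^g[e^{S_n(f-g)}G]/\E^ge^{S_n(f-g)}$, H\"older's inequality yields \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:micro}]
Lemma \ref{l:smooth} with $n=1$ shows that $\int e^{qf}d\xi\le C$. The density \eqref{cbe} is bounded for a fixed number of points. So $\E W_k^q=Z_k(q\mu)\le D_{k+1}(q\mu)$ is bounded as claimed.

For $x\in\T$ let $U(x)=n^{-2}\sum_j|\xi_j-x|^{-2}$. Since $\rho_1\le Cn$, the probability under $\E^g$ that some point lies within $\ep/n$ of $x$ is at most $C\ep$. The other points contribute at most $C/\ep$ to the mean of $U(x)$. Taking $\ep=t^{-1/2}$, we see that $U(x)>t$ with probability at most $Ct^{-1/2}$. Hence
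\begin{equation}\label{U}
\E^gU(x)^{1/3}\le C.
\end{equation}

Let $\E_\pi$ be the average over the weights. For numbers $t_j$, the sum $\sum\pi_jt_j$ has mean $n^{-1}\sum t_j$ and variance at most $(bn^2)^{-1}\sum|t_j|^2$. We also have
\[
\frac{\xi+z}{\xi-z}-\frac{\xi+w}{\xi-w}=\frac{2\xi(z-w)}{(\xi-z)(\xi-w)},
\]
and in particular $|s(x)-s(rx)|\le4U(x)$. Therefore
\[
\E_\pi|F(x)|\le|s(rx)|+4U(x)+CU(x)^{1/2},\qquad
\E_\pi|F(x)-F(y)|\le n|x-y|\big(U(x)+U(y)\big).
\]
With \eqref{U} and Lemma \ref{l:loop}, this gives
\begin{equation}\label{Fbounds}
\E^g|F(x)|^{1/3}\le C,\qquad\E^g|F(x)-F(y)|^{1/3}\le C(n|x-y|)^{1/3}.
\end{equation}

Now $1-\eta B_n=2/(1+F)$, and $F$ is purely imaginary on $\T$. Thus
\[
|Y_n|\le C\int\log(2+|F|)\,d|\mu|,\qquad|B_n(x)-B_n(y)|\le2\min\big(1,|F(x)-F(y)|\big).
\]
By \eqref{compare} and \eqref{Fbounds},
\[
\E^f|Y_n|\le C,\qquad\E^f|B_n(x)-B_n(y)|\le C(n|x-y|)^{\kappa},\qquad\kappa=\frac1{3q^*}.
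\]
By \eqref{split} and Jensen's inequality, $Z_{n-1}/D_n=\E^fe^{-Y_n}\ge e^{-C}$. This proves \eqref{DZ}. The left side of \eqref{UI} equals $(D_n/Z_{n-1})\E^f|Y_n|$, so it is bounded. Finally, \eqref{holder} follows from \eqref{jensen} and \eqref{DZ}.
\end{proof}

\section{Uniform estimate}\label{s:uniform}

We now sum the increments of $\log Z_k$. Let $\mu\in\M(M,\delta)$. For a finite sum $\nu=\sum_in_i\delta_{x_i}$ with $n_i\in\mathbb Z$ and $x_i\in\T$, define
\[
\chi_k=\prod_i\big(x_i^{-k}B_k(x_i)\big)^{n_i},\qquad v_k(\nu)=\langle\chi_k\rangle_k.
\]
On $\T$, the recursion \eqref{recursion} reads $B_{k+1}=zB_ke^{\bar\ell-\ell}$, where $\ell=\log(1-a_kB_k)$. Hence
\[
W_k\chi_{k+1}=W_{k-1}\chi_k\exp\Big(\int\ell\,d(\mu-\nu)+\overline{\int\ell\,d(\mu+\nu)}\Big).
\]
Apply Lemma \ref{l:step} conditionally on $a_1,\dots,a_{k-1}$. With $\nu=0$, we find
\begin{equation}\label{Zstep}
\frac{Z_k}{Z_{k-1}}=1+\frac1{bk}\Big\langle\Big|\int B_k\,d\mu\Big|^2\Big\rangle_k+O\Big(\frac{\|\mu\|^2}{k^2}\Big),\qquad k\ge k_0.
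\end{equation}
Here $k_0$ depends only on $\beta$ and $M$, and we may take $k_0=1$ if $\|\mu\|\le1/4$. For general $\nu$ and large $k$, dividing by \eqref{Zstep} gives
\begin{equation}\label{vstep}
\begin{split}
v_{k+1}(\nu)-v_k(\nu)={}&\frac1{bk}\Big\langle\chi_k\int B_k\,d(\mu-\nu)\,\overline{\int B_k\,d(\mu+\nu)}\Big\rangle_k\\
&-\frac{v_k(\nu)}{bk}\Big\langle\Big|\int B_k\,d\mu\Big|^2\Big\rangle_k+O(k^{-2}).
\end{split}
\end{equation}
Since $|v_k|\le1$, it follows that
\begin{equation}\label{slow}
|v_{k+1}(\nu)-v_k(\nu)|\le C/k,\qquad k\ge1,
\end{equation}
where $C$ depends only on $\beta$, $M$ and $\|\nu\|$.

\begin{proof}[Proof of Theorem \ref{t:uniform}]
Put $R_n(\mu)=\log Z_n-\sigma_n(\mu)$ and $w_k(x,y)=v_k(\delta_x-\delta_y)$. Then $\langle B_k(x)\overline{B_k(y)}\rangle_k=(x\bar y)^kw_k(x,y)$. Taking logarithms in \eqref{Zstep} and summing, we get, for $n\ge J\ge k_0$,
\begin{equation}\label{Rsum}
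R_n-R_{J-1}=\frac1b\iint\sum_{k=J}^n(x\bar y)^k\,\frac{w_k(x,y)-1}k\,d\mu(x)\,d\bar\mu(y)+O\Big(\frac{\|\mu\|^2}J\Big).
\end{equation}

The inner sum vanishes when $x=y$. Suppose $\Delta=|x-y|>0$. If $k\Delta\le1$, then \eqref{holder} gives
\[
|w_k(x,y)-1|\le\big\langle|B_k(x)-B_k(y)|\big\rangle_k+k\Delta\le C(k\Delta)^\kappa.
\]
So the terms with $k\le1/\Delta$ contribute $O(1)$. By \eqref{slow}, the sequence $(w_k-1)/k$ has supremum and total variation $O(1/J')$ on $k\ge J'$. The partial sums of $(x\bar y)^k$ are at most $2/\Delta$ in modulus. Summing by parts, the terms with $k\ge J'$ therefore contribute $O(1/(J'\Delta))$. We take $J'=\max(J,1/\Delta)$ and conclude that
\begin{equation}\label{tail}
|R_n(\mu)-R_{J-1}(\mu)|\le C\Big(\frac{\|\mu\|^2}J+\omega_J(\mu)\Big),\qquad n\ge J\ge k_0,
\end{equation}
where
\[
\omega_J(\mu):=\iint_{x\ne y}\min\Big(1,\frac1{J|x-y|}\Big)d|\mu|(x)\,d|\mu|(y)\le\|\mu\|^2.
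\]

Now
\begin{equation}\label{DR}
\log D_n-\sigma_n=R_{n-1}+\log\langle e^{Y_n}\rangle_n+O(\|\mu\|^2/n).
\end{equation}
If $\|\mu\|\le1/4$, the first term is $O(\|\mu\|^2)$ by \eqref{tail} with $J=1$. So is the second, by the case $k=0$ of Lemma \ref{l:step}. If $\|\mu\|>1/4$, it suffices to bound both terms by a constant. This follows from \eqref{tail} with $J=k_0$ and Proposition \ref{p:micro}, which bounds $Z_{k_0-1}$ and $\langle e^{Y_n}\rangle_n=D_n/Z_{n-1}$.
\end{proof}

By dominated convergence, $\omega_J(\mu)\to0$ as $J\to\infty$. So \eqref{tail} also shows that the limit
\begin{equation}\label{R}
R(\mu):=\lim_{n\to\infty}R_n(\mu)
\end{equation}
exists.

\section{Equidistribution of the phases}\label{s:phases}

Here we find the limit of the second term in \eqref{DR}. The measure $\mu\in\M(M,\delta)$ is fixed.

\begin{lemma}\label{l:equi}
If $\nu\ne0$, then $v_n(\nu)\to0$. Consequently, for distinct $x_1,\dots,x_m\in\T$, the law of $(B_n(x_1),\dots,B_n(x_m))$ under $\langle\cdot\rangle_n$ converges to the uniform law on $\T^m$.
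\end{lemma}

\begin{proof}
Write the two expectations in \eqref{vstep} as double integrals, using
\[
\big\langle\chi_kB_k(x)\overline{B_k(y)}\big\rangle_k=(x\bar y)^kv_k(\nu+\delta_x-\delta_y).
\]
Separating the diagonal $x=y$, we obtain
\[
v_{k+1}(\nu)=\Big(1-\frac\alpha k\Big)v_k(\nu)+\frac{e_k}k+O(k^{-2}),\qquad
\alpha=\frac1b\sum_x\big(\nu\{x\}^2-2i\,\nu\{x\}\imag\mu\{x\}\big).
\]
Note that $\real\alpha>0$. The term $e_k$ is a sum of two integrals over $\{x\ne y\}$, against finite measures that do not depend on $k$. Each integrand has the form $(x\bar y)^ku_k(x,y)$, with $|u_k|\le1$ and, by \eqref{slow}, $|u_{k+1}-u_k|\le C/k$.

Multiply the recursion by $(k+1)^\alpha$ and sum. This gives
\[
v_n(\nu)=n^{-\alpha}\sum_{k<n}k^{\alpha-1}e_k+o(1).
\]
The quantity $n^{-\alpha}\sum_{k<n}k^{\alpha-1}(x\bar y)^ku_k(x,y)$ is bounded uniformly in $n$, $x$ and $y$. For fixed $x\ne y$, summation by parts shows that it is $O\big(n^{-\real\alpha}\sum_{k\le n}k^{\real\alpha-2}\big)$, which tends to zero. Dominated convergence gives $v_n(\nu)\to0$. The second assertion is Weyl's criterion.
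\end{proof}

\begin{proposition}\label{p:last}
As $n\to\infty$, $D_n/Z_{n-1}=\langle e^{Y_n}\rangle_n\to\prod_x\Psi_0(\mu\{x\})$.
\end{proposition}

\begin{proof}
Under $\langle\cdot\rangle_n$, the variable $\eta$ is uniform and independent of $B_n$. Let $\lambda$ be any finite complex measure on $\T$. By Parseval's identity in $\eta$, Lemma \ref{l:equi} and dominated convergence,
\begin{equation}\label{wiener}
\big\langle\lambda[\log(1-\eta B_n)]^2\big\rangle_n=2\sum_{l\ge1}\frac1{l^2}\Big\langle\Big|\int B_n^l\,d\lambda\Big|^2\Big\rangle_n\longrightarrow\frac{\pi^2}3\sum_x|\lambda\{x\}|^2.
\end{equation}
List the atoms of $\mu$ as $c_j\delta_{x_j}$, and let $\eta_j$ be independent and uniform on $\T$. By Lemma \ref{l:equi}, the contribution of the first $m$ atoms to $Y_n$ converges in law to
\[
Y^{(m)}=\sum_{j\le m}2\real\big(c_j\log(1-\eta_j)\big).
\]
Apply \eqref{wiener} to the rest of $\mu$ and let $m\to\infty$. We find that $Y_n$ converges in law to $Y=\lim_mY^{(m)}$, the limit being in $L^2$. By \eqref{UI}, the variables $e^{Y_n}$ are uniformly integrable, so $\langle e^{Y_n}\rangle_n\to\E e^Y$.

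Finally, $q\real c_j>-1/2$ for all $j$. So by Lemma \ref{l:atom}, $\E e^{qY^{(m)}}=\prod_{j\le m}\Psi_0(qc_j)$ is bounded in $m$. Hence $\E e^Y=\lim_m\E e^{Y^{(m)}}=\prod_j\Psi_0(c_j)$.
\end{proof}

\section{Asymptotic formula}\label{s:formula}

It remains to compute the limit \eqref{R}. We do this first for finitely many atoms, and then pass to general measures using \eqref{tail}.

Both steps use the following observation. The functions $\log(1-a_jB_j)$, $j\ge1$, are continuous on $\T$, and $\E W_k^q$ is bounded on $\M(M,\delta)$. Therefore, for fixed $k$,
\begin{equation}\label{continuity}
\mu^{(i)}\to\mu\text{ weakly, with }\mu^{(i)}\in\M(M,\delta)\quad\Longrightarrow\quad W_k(\mu^{(i)})\to W_k(\mu)\text{ in }L^1.
\end{equation}

\begin{proposition}\label{p:finite}
Let $\mu=\sum_{i=1}^mc_i\delta_{x_i}$, with distinct $x_i\in\T$ and $\real c_i>-1/2$. Then $R(\mu)=\sum_i\varrho(c_i)$.
\end{proposition}

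\begin{proof}
Let $1/2\le r<1$, $z_i=rx_i$ and $\mu_r=\sum_ic_i\delta_{z_i}$. The definitions of $f_\mu$, $W_k$, $Z_k$ and $\sigma_k$ make sense for $\mu_r$. They give the same objects as the Poisson integral of $\mu$ at radius $r$, viewed as a measure on $\T$. This Poisson integral belongs to every class $\M(M,\delta)$ that contains $\mu$. It has a bounded density, so each of its multiples also belongs to some such class.

By Theorem \ref{t:uniform}, $D_n(2\mu_r)$ is bounded in $n$. So Proposition \ref{p:clt} gives $D_n(\mu_r)\to e^{\sigma_\infty(\mu_r)}$. Proposition \ref{p:last} then gives
\begin{equation}\label{gauss}
\lim_{n\to\infty}\log Z_n(\mu_r)=\sigma_\infty(\mu_r).
\end{equation}
The same holds for each $c_i\delta_{z_i}$. We will show that the late steps of the recursion act almost independently at the different $z_i$, uniformly in $r$. Constants below may depend on $\beta$ and $\mu$, but not on $r$ or $n$.

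\smallskip
\emph{Step 1: the conditional expectation for one atom.}
Fix $n$, and let $(z,c)$ be one of the pairs $(z_i,c_i)$. For $k\le n+1$ and $|w|\le1$, put $w_k=w$ and $w_{j+1}=z(w_j-\bar a_j)/(1-a_jw_j)$. Define
\[
H_k=\E\exp\Big(2\real\Big(c\sum_{j=k}^n\log(1-a_jw_j)\Big)\Big).
\]
We only use $k$ so large that $(1-|a_k|)^{-2|c|}$ is integrable, and then $H_k$ is finite. By rotation invariance, $H_k$ depends on $w$ only through $y=1-|w|^2$. We write it as $H_k(y)$.

As in \eqref{linear}, the product $\prod_{j=k}^n(1-a_jw_j)$ is an affine function of $w$. It has no zero in the closed disc. Hence the sum of logarithms equals its value at $w=0$ plus $\log(1-\zeta w)$, for a random $\zeta$ with $|\zeta|<1$. Averaging over the argument of $w$, we find
\[
H_k(y)=\E\big[A\,\psi\big(|\zeta|^2(1-y)\big)\big],\qquad\psi(t)=\sum_{l\ge0}\Big|\binom cl\Big|^2t^l,
\]
where $A>0$ and $\zeta$ do not depend on $y$.

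On $[0,1]$ we have $1\le\psi\le\psi(1)=\Psi_0(c)<\infty$. Since $|\psi|\le\psi(1)$ in the unit disc, Cauchy's estimates give $|\psi^{(l)}(t)|\le C(1-t)^{-l}$ for $l=1,2$. Thus, for all $y,\tilde y\in(0,1]$,
\begin{equation}\label{Hbounds}
H_k(y)+y|H_k'(y)|+y^2|H_k''(y)|\le CH_k(\tilde y).
\end{equation}
The coefficients of $\psi$ are nonnegative, so we also have
\begin{equation}\label{Hcont}
1-\ep(y)\le\frac{H_k(y)}{H_k(0)}\le1,\qquad\ep(y):=\min\big(1,\psi(1)-\psi(1-y)\big),
\end{equation}
and $\ep(y)\to0$ as $y\to0$.

\smallskip
\emph{Step 2: one block of the recursion.}
Let $k$ be large, let $l=\lceil k^{1/6}\rceil$, and suppose $k+l\le n+1$. In this step all expectations and norms are conditional on $a_1,\dots,a_{k-1}$, and $j$ runs over $k\le j<k+l$. Write $B_j=B_j(z)$, $y_j=1-|B_j|^2$ and
\[
X=H_{k+l}(y_{k+l})\exp\Big(2\real\Big(c\sum_j\log(1-a_jB_j)\Big)\Big).
\]
Then $\E X=H_k(y_k)$. We expand $X$ to first order in the $a_j$.

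From \eqref{recursion}, $y_{j+1}=1-r^2+r^2y_jq_j$, where $q_j=(1-|a_j|^2)/|1-a_jB_j|^2$. Hence
\[
y_{k+l}=\sum_{h=k}^{k+l}p_h\prod_{j\ge h}q_j,\qquad p_k=r^{2l}y_k,\qquad p_h=(1-r^2)r^{2(k+l-h)}\quad(h>k).
\]
Put $\tilde y=\sum_hp_h\in(0,1]$ and $\lambda_j=\tilde y^{-1}\sum_{h\le j}p_h$. The $\lambda_j$ are nondecreasing and lie in $[0,1]$.

Let $\tau=\sum_j|a_j|$ and $t_j=a_jz^{j-k}B_k$. Suppose first that $\tau\le1/2$. Then $|B_j-z^{j-k}B_k|\le4\tau$, so
\[
\log(1-a_jB_j)=-t_j+O(\tau|a_j|),\qquad\log q_j=2\real t_j+O(\tau|a_j|).
\]
It follows that $y_{k+l}/\tilde y$ lies in $[1/C,C]$ and equals $1+2\real\sum_j\lambda_jt_j+O(\tau^2)$. Let $d=\tilde yH_{k+l}'(\tilde y)/H_{k+l}(\tilde y)$. By \eqref{Hbounds}, the real number $d$ is bounded, and Taylor's formula gives
\[
\frac X{H_{k+l}(\tilde y)}=1+L+O\Big(\tau^2\prod_j(1-|a_j|)^{-2|c|}\Big),\qquad L:=2\real\sum_j(d\lambda_j-c)t_j.
\]
When $\tau>1/2$ the same formula holds, directly by \eqref{Hbounds}.

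Put $\theta=l/\sqrt k$. For fixed $p$ and large $k$ we have $\|\tau\|_p\le C\theta$ and $\E(1-|a_j|)^{-p}\le1+Ck^{-1/2}$. So the product in the error term is bounded in $L^p$. Since $\E L=0$, we obtain
\[
\frac X{\E X}=1+L+\Xi,\qquad\E\,\Xi=0,\qquad\|L\|_p\le C\theta,\qquad\|\Xi\|_p\le C\theta^2.
\]
Now restore the index $i$. Because $\theta^3\le C/k$,
\[
\E\prod_i\frac{X_i}{\E X_i}=1+\sum_{i<i'}\E[L_iL_{i'}]+O(1/k).
\]
By \eqref{moments},
\[
\E[L_iL_{i'}]=2\real\Big(B_k(z_i)\overline{B_k(z_{i'})}\sum_j(z_i\bar z_{i'})^{j-k}\,\frac{(d_i\lambda_{i,j}-c_i)(d_{i'}\lambda_{i',j}-\bar c_{i'})}{1+bj}\Big).
\]
The sequences $\lambda_{i,j}$ are monotone in $j$, so the fraction has supremum and total variation $O(1/k)$. Also $|1-z_i\bar z_{i'}|\ge1/C$. Summation by parts gives $\E[L_iL_{i'}]=O(1/k)$. We have shown that, uniformly in $a_1,\dots,a_{k-1}$,
\begin{equation}\label{block}
\E\prod_iX_i=\big(1+O(1/k)\big)\prod_i\E X_i.
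\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Define
\[
V_k=\E\Big[W_{k-1}(\mu_r)\prod_iH_{i,k}\big(1-|B_k(z_i)|^2\big)\Big],
\]
so that $V_{n+1}=Z_n(\mu_r)$. By \eqref{block}, $V_{k+l}=(1+O(1/k))V_k$. Start from a large integer $k_1=J$, and put $k_{h+1}=k_h+\lceil k_h^{1/6}\rceil$. Then $\sum_h1/k_h\le CJ^{-1/6}$. If $n+1$ is one of the $k_h$, it follows that
\begin{equation}\label{ZV}
\log Z_n(\mu_r)=\log V_J+O(J^{-1/6}).
\end{equation}

By \eqref{Hcont}, the ratio $V_J/\prod_iH_{i,J}(0)$ lies between
\[
\E\Big[W_{J-1}(\mu_r)\prod_i\big(1-\ep_i(1-|B_J(z_i)|^2)\big)\Big]\qquad\text{and}\qquad Z_{J-1}(\mu_r).
\]
These two bounds do not depend on $n$. As $r\to1$ we have $|B_J(z_i)|\to1$, so by \eqref{continuity} both tend to $Z_{J-1}(\mu)$.

The same statements hold for each atom separately. Subtract from \eqref{ZV} its versions for the single atoms. The factors $H_{i,J}(0)$ cancel. Let $n\to\infty$ using \eqref{gauss}, and then let $r\to1$. We obtain
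\[
\frac1b\sum_{i\ne i'}c_i\bar c_{i'}\sum_{k\ge1}\frac{(x_i\bar x_{i'})^k}k=\log Z_{J-1}(\mu)-\sum_i\log Z_{J-1}(c_i\delta_{x_i})+O(J^{-1/6}).
\]
The left side is the limit of $\sigma_J(\mu)-\sum_i\sigma_J(c_i\delta_{x_i})$ as $J\to\infty$. Hence $R(\mu)=\sum_iR(c_i\delta_{x_i})$. By Lemma \ref{l:atom}, $R(c\delta_x)=\varrho(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For a finite positive measure on $\T$, the largest mass of an arc of length $\ep$ tends to the mass of the largest atom as $\ep\to0$. Applying this to $(\real\mu)^-$, we see that $\mu\in\M(M,\delta)$ for some $M$ and $\delta$.

Divide $\T$ into $m$ equal half-open arcs. Let $T_m$ send each arc to its initial point, and let $\mu^{(m)}$ be the image of $\mu$ under $T_m$. Then $\mu^{(m)}\to\mu$ weakly, and $\mu^{(m)}\in\M(M,\delta/2)$ for large $m$. By \eqref{continuity}, $R_J(\mu^{(m)})\to R_J(\mu)$ for each $J$.

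Since $T_mx\ne T_my$ implies $x\ne y$, dominated convergence gives $\limsup_m\omega_J(\mu^{(m)})\le\omega_J(\mu)$. So \eqref{tail} shows that $R(\mu^{(m)})\to R(\mu)$. By Proposition \ref{p:finite},
\[
R(\mu)=\lim_{m\to\infty}\sum_I\varrho(\mu(I)),
\]
where the sum is over the $m$ arcs.

The numbers $\mu(I)$ stay in a compact subset of $\{\real c>-1/2\}$, on which $|\varrho(c)|\le C|c|^2$. Let $E$ be a finite set of atoms. The arcs that meet $E$ contribute $\sum_{x\in E}\varrho(\mu\{x\})+o(1)$. The other arcs contribute at most $CM\sup_{x\notin E}|\mu\{x\}|+o(1)$ in absolute value. Letting $E$ exhaust the atoms, we conclude that
\[
R(\mu)=\sum_x\varrho(\mu\{x\}).
\]
Insert this and Proposition \ref{p:last} into \eqref{DR}. Since $\mathcal E_\beta=\Psi_0e^\varrho$, we obtain \eqref{main}. The product converges absolutely because $\log\mathcal E_\beta(c)=O(|c|^2)$.
\end{proof}

\section{Test functions of bounded variation}\label{s:bv}

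We finish by proving the two corollaries and Proposition \ref{p:sharp}.

\begin{proof}[Proof of Corollary \ref{c:bv}]
Let $\mu=df/(2\pi i)$. Integration by parts gives $\int z^kd\mu=-k\hat f(-k)$ for $k\ge1$, so $f=f_\mu$ almost everywhere. We have $\real\mu=0$, $\|\mu\|\le\TV(f)/(2\pi)$ and $\mu\{x\}=J_x/(2\pi i)$. Thus \eqref{bv} is Theorem \ref{t:main} for $t\mu$. By Theorem \ref{t:uniform},
\begin{equation}\label{bvuniform}
|\log\E\,e^{tS_n(f)}-t^2\sigma_n(f)|\le C(\beta,M)\,t^2\TV(f)^2\qquad\text{if }|t|\TV(f)\le M.
\end{equation}
Take $M=1$, divide by $t^2$ and let $t\to0$. This gives the variance estimate.

If $\TV(f_n)^2/\sigma_n(f_n)\to0$, replace $t$ by $t/\sqrt{2\sigma_n(f_n)}$ in \eqref{bvuniform}. The Laplace transform of the normalized statistic then tends to $e^{t^2/2}$ for every real $t$, which implies convergence in law. This covers every fixed $f$ with $\sigma_\infty(f)=\infty$.

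Suppose $\sigma_\infty(f)<\infty$. Then the Ces\`aro means of $|\int z^kd\mu|^2$ tend to zero, so $\mu$ has no atoms by Wiener's lemma. The right side of \eqref{bv} is therefore $1$, and the conclusion follows again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sine}]
For large $n$, put $f_n(e^{i\theta})=f(n\theta)-\hat f(0)/n$, $|\theta|\le\pi$. Then $f_n$ has mean zero, $\TV(f_n)=\TV(f)$, and $\hat f_n(k)=n^{-1}\hat f(k/n)$ for $k\ne0$. So $\sigma_n(f_n)$ is a Riemann sum for $\frac2\beta\int_0^1t|\hat f(t)|^2dt$.

The $\mathrm{Sine}_\beta$ process almost surely avoids the countably many discontinuities of $f$. Hence $S_n(f_n)$ converges in law to $\sum_xf(x)-\hat f(0)$. By \eqref{bvuniform} with $t=2$, the variables $e^{S_n(f_n)}$ are uniformly integrable. We may therefore pass to the limit in \eqref{bvuniform} with $t=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
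Along any partition, the $p$th powers of the increments of $f_n$ sum to at most $(2\sup|f_n|)^{p-1}\TV(f_n)=2^{p+1}$. Also $\sigma_n(f_n)=n^{1-2/p}/(2\beta)\to0$.

We use the notation from the proof of Proposition \ref{p:kn}. Verblunsky's formula \cite[Theorem 1.5.5]{si05} states that $\sum_j\pi_j\bar\xi_j^{\,n}$ equals $\gamma_{n-1}\prod_{j<n-1}(1-|\gamma_j|^2)$ plus a polynomial in $\gamma_0,\dots,\gamma_{n-2}$ and their conjugates. Comparing leading coefficients in \eqref{kn} shows that $\gamma_{n-1}=\eta$ is a function of the points. Multiply Verblunsky's formula by $\bar\eta$ and take expectations:
\[
\frac1n\E\Big[\bar\eta\sum_j\bar\xi_j^{\,n}\Big]=\prod_{k=1}^{n-1}\frac{bk}{1+bk}\ge C^{-1}n^{-2/\beta}.
\]
The law of $\sum_j\xi_j^n$ is rotation invariant. Hence
\[
\E\,e^{S_n(f_n)}=\E\cosh S_n(f_n)\ge\frac{n^{-2/p}}4\,\E\Big|\sum_j\xi_j^n\Big|^2\ge C^{-1}n^{2(1-1/p-2/\beta)}.
\]
The exponent is positive when $\beta>2p/(p-1)$.
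\end{proof}

\end{document}
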